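\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\frko}{\mathfrak{o}}
\newcommand{\frkp}{\mathfrak{p}}
\newcommand{\frkk}{\mathfrak{k}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\EGK}{\mathrm{EGK}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ua}{{\underline{a}}}
\newcommand{\vpi}{\varpi}
\newcommand{\eps}{\epsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
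\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A transfer principle for local densities]{A transfer principle for local densities and the Gross-Keating invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local densities of quadratic lattices are much more complicated over dyadic fields than over non-dyadic ones. Nevertheless, several long dyadic computations, such as that of the Siegel series by T.~Ikeda and H.~Katsurada, end in the formula which holds for odd $p$.

In this paper, we prove a transfer principle which has no exceptional primes. We define the Gross-Keating invariant for any representation of a split reductive group. We show that every linear identity among Hecke translates of its strata passes from large residue characteristic to all local fields. For quadratic forms the same holds for the extended GK datum. As an application, we prove that the weighted sum of the local densities $\alpha(L,M)$, over all pairs with prescribed extended GK data, is a single rational function of $q$. This holds in all ranks and over all $p$-adic fields, including ramified dyadic ones. We also give a product formula for the corresponding sum of $\alpha(L,L)^{-1}$.
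\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gross-Keating invariant first appeared in \cite{GK}, in the computation of intersection numbers of modular correspondences. Ikeda and Katsurada \cite{IK1} studied it in arbitrary rank and refined it to the extended GK datum $\EGK(L)$ of a quadratic lattice $L$. They proved in \cite{IK2} that the Siegel series of $L$ is given by one formula in $\EGK(L)$ and the cardinality $q$ of the residue field, whether or not the field is dyadic.

The Siegel series is a special case of the local density $\alpha(L,M)$ of representations of $L$ by $M$. Over $\ZZ_p$ with $p$ odd, Sato and Hironaka \cite{SH} computed $\alpha(L,M)$ for all pairs. Over dyadic fields, the main known cases besides the Siegel series are the following.
\begin{enumerate}
\item Yang \cite{Y} treated lattices $L$ of rank at most $2$ over $\ZZ_2$.
\item Cho \cite{Cho1} computed $\alpha(L,L)$ over unramified extensions of $\QQ_2$. Cho, Lee and Lee \cite{CLL} have recently done so over all dyadic fields.
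\end{enumerate}
In \cite{Cho2}, Cho asked how far local densities are governed by extended GK data. He expressed $\alpha(L,L)$ through the data of several auxiliary lattices when $2$ is unramified. The appendix to \cite{Cho2}, by Ikeda and Katsurada, shows that this description breaks down over ramified fields, already in rank $2$.

Thus individual dyadic densities look nothing like non-dyadic ones, while the Siegel series does not notice the difference. The same uniformity occurs for the probability that a quadratic form is isotropic \cite{BCFJK}. The transfer principles of motivic integration \cite{CL} cannot account for it, because they discard finitely many primes. This leads to the following question.

\begin{problem}\label{problem}
Which formulas for local densities and Gross-Keating invariants, once proved for large $p$, remain true for every $p$?
\end{problem}

Our answer is not special to quadratic forms. Let $G$ be a split reductive group over $\ZZ$ and let $V$ be a representation of $G$. In Section \ref{sec:transfer} we define a Gross-Keating invariant for elements of $V(F)$, where $F$ is any non-archimedean local field. We also define an explicit class of families $f=(f_F)$ of functions on $V(F)$, called \emph{uniform functions}. They form a module over the ring $\calr$ of rational functions of $q$ with no pole at a prime power. Our main theorem is the following.

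\begin{theorem}(Theorems \ref{thm:transfer}, \ref{thm:gk} and \ref{thm:egk})\label{main1}
\begin{enumerate}
\item The characteristic function of the set of vectors with a given Gross-Keating invariant is uniform. So is that of the set of quadratic forms with a given extended GK datum.
\item Spherical Hecke operators preserve uniform functions.
\item If $f$ and $g$ are uniform, then $\int_{V(F)}f_Fg_F$ is given by one element of $\calr$ for all $F$.
\item If a uniform function vanishes for $F=\QQ_p$ for infinitely many $p$, then it vanishes for every $F$.
\end{enumerate}
\end{theorem}

There is no restriction on the residue characteristic, on the ramification of $F$, or on $V$. For local densities we obtain the following result.

\begin{theorem}(Theorems \ref{thm:single} and \ref{thm:pair})\label{main2}
Let $\Gamma$ and $\Gamma'$ be extended GK data of lengths $n\leq m$. There are $\mu_\Gamma,\mu_{\Gamma,\Gamma'}\in\calr$ such that, for every $p$ and every finite extension $F$ of $\QQ_p$,
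\[
\sum_{\EGK(L)=\Gamma}\frac{1}{\alpha(L,L)}=\mu_\Gamma(q),\qquad
\sum_{\substack{\EGK(L)=\Gamma\\ \EGK(M)=\Gamma'}}\frac{\alpha(L,M)}{\alpha(L,L)\,\alpha(M,M)}=\mu_{\Gamma,\Gamma'}(q).
\]
Here the sums run over isometry classes of lattices over the ring of integers of $F$. The function $\mu_\Gamma$ is the explicit product (\ref{eq:mass}).
\end{theorem}

In particular, the formula of Sato and Hironaka for odd $p$ determines the second sum over every dyadic field. For $n=2$, the first identity contains Serre's mass formula \cite{Se} for quadratic extensions. Sums of $\alpha(L,L)^{-1}$ over $\ZZ_p$, with fixed determinant and Hasse invariant, were computed by Ibukiyama and Saito \cite{IS}.

The principle also gives statements about individual lattices. For uniform functions, the question whether the extended GK datum suffices can be decided at odd primes.

\begin{theorem}(Theorem \ref{thm:depend})\label{main3}
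Suppose that a uniform function of integral quadratic forms depends only on the extended GK datum over $\QQ_p$, for infinitely many odd $p$. Then it does so over every $p$-adic field, and its values are given by the same rational functions of $q$.
\end{theorem}

For instance, this deduces the dyadic case of the theorem of \cite{IK2} quoted above from the non-dyadic case, with no dyadic computation (Example \ref{ex:siegel}).

The proof combines two ideas known in other settings. The first is that linear relations can be read off from a positive definite Gram matrix, as in Green's theorem on composition algebras \cite{Gr}. The second is that a convex condition on a building is detected by an Euler characteristic, as in \cite{MS} and \cite{BKV}. Over finite fields, the closest analogues of our results are Lusztig's unipotent pieces \cite{Lu} and the characteristic-free count of points on Hesselink strata by Clarke and Premet \cite{CP}.

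The paper is arranged as follows. Section \ref{sec:notation} fixes notation. Section \ref{sec:transfer} proves the transfer principle for general $(G,V)$. In Section \ref{sec:egk} we describe the extended GK datum by two flags of quadratic spaces over the residue field, and deduce that its strata are uniform. Section \ref{sec:density} contains the applications to local densities.

\begin{remark}
We do not obtain a formula for $\alpha(L,M)$ for an individual dyadic pair. The restriction to linear identities is essential: Remark \ref{rmk:sharp} gives a quadratic identity which holds exactly when $p$ is odd.
\end{remark}

\section{Notation and definitions}\label{sec:notation}

\subsection{Notation}
\begin{itemize}
\item $F$ is a non-archimedean local field, with ring of integers $\frko$, maximal ideal $\frkp=(\vpi)$, valuation $\ord$, and residue field $\frkk$ of cardinality $q$. Whenever quadratic lattices are discussed, $F$ has characteristic $0$.
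\item $\calr$ is the ring of rational functions in one variable over $\QQ$ which have no pole at a prime power.
\item A number depending on $F$ or $\frkk$ is \emph{universal} if it equals $c(q)$ for one $c\in\calr$. If a universal number is never zero, then its inverse is universal.
\item $\calh_n(\frko)$ is the set of half-integral symmetric matrices $B=(b_{ij})$ of size $n$. We identify $B$ with the form $\sum_{i\leq j}c_{ij}X_iX_j$, where $c_{ii}=b_{ii}$ and $c_{ij}=2b_{ij}$ for $i\neq j$. The measure is normalized by $\vol(\calh_n(\frko))=1$.
\item We put $B[X]={}^tXBX$, and write $B^{(k)}$ for the upper left $k\times k$ block of $B$. Isometry classes of quadratic lattices correspond to $\GL_n(\frko)$-classes of non-degenerate $B\in\calh_n(\frko)$.
\item The \emph{radical} of a quadratic space $(U,Q)$ over $\frkk$ is the subspace $\{u \mid Q(u)=0,\ u\perp U\}$. The space is \emph{nonsingular} if its radical is zero. A nonsingular space of even dimension has a non-degenerate polar form. Its \emph{sign} is $1$ if it is split and $-1$ otherwise.
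\end{itemize}

\subsection{The extended GK datum}
We recall the definitions of \cite{IK1}. For $\ua=(a_1,\dots,a_n)\in\RR^n$ put
\[
\calm(\ua)=\{B\in\mathrm{Sym}_n(F)\mid \ord(c_{ij})\geq (a_i+a_j)/2\text{ for all }i,j\}.
\]
Let $B\in\calh_n(\frko)$ be non-degenerate. Then $\GK(B)$ is the lexicographically greatest non-decreasing $\ua\in\ZZ_{\geq0}^n$ such that $B[g]\in\calm(\ua)$ for some $g\in\GL_n(\frko)$. The form $B$ is \emph{optimal} if $B\in\calm(\GK(B))$.

For a non-decreasing $\ua$, let $m_1<\dots<m_r$ be its distinct entries and $n_1,\dots,n_r$ their multiplicities. Put $n_s^*=n_1+\dots+n_s$ and $|\ua|=\sum a_i$.

Put $D_B=(-4)^{[n/2]}\det B$. For even $n$, let $\xi_B$ be $1$, $-1$ or $0$ according as $F(\sqrt{D_B})/F$ is trivial, unramified quadratic or ramified. For odd $n$, let $\eta_B$ be $1$ if $B$ is split over $F$, and $-1$ otherwise. For optimal $B$, let $\zeta_s$ be the invariant $\xi$ or $\eta$ of $B^{(n_s^*)}$. The datum $\EGK(B)$ consists of $\GK(B)$ and $(\zeta_1,\dots,\zeta_r)$, and it is an invariant of the class of $B$.

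By \cite[Theorem 0.1]{IK1}, the difference $|\GK(B)|-\ord(D_B)$ depends only on the class of $B$ over $F$. Hence
\begin{equation}\label{eq:shift}
|\GK(B[X])|=|\GK(B)|+2\,\ord(\det X)\qquad (X\in\mathrm{M}_n(\frko),\ \det X\neq0).
\end{equation}

\subsection{Local densities}
Let $B\in\calh_n(\frko)$ and $A\in\calh_m(\frko)$ be non-degenerate, with $n\leq m$. As in \cite{Cho2}, put
\[
\alpha(B,A)=\lim_{N\to\infty}q^{N(n(n+1)/2-mn)}\,\#\{X\in\mathrm{M}_{m,n}(\frko/\frkp^N)\mid A[X]-B\in\frkp^N\calh_n(\frko)\}.
\]
If $\Omega\subset\calh_n(\frko)$ is a compact open set of non-degenerate forms, this gives
\begin{equation}\label{eq:push}
\int_\Omega\alpha(B,A)\,dB=\vol\{X\in\mathrm{M}_{m,n}(\frko)\mid A[X]\in\Omega\}.
\end{equation}
Take $m=n$ and let $\Omega$ be the class of $A$. We get
\begin{equation}\label{eq:orbit}
\vol(\text{class of }A)=\frac{\gamma_n}{\alpha(A,A)},\qquad \gamma_n=\prod_{i=1}^n(1-q^{-i}).
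\end{equation}

\subsection{Buildings}
Let $G$ be a split connected reductive group over $\ZZ$, with split maximal torus $T$ and Weyl group $W$. Put $K=G(\frko)$. Let $\calb$ be the extended Bruhat-Tits building of $G(F)$, with apartment $\cala=X_*(T)\otimes\RR$ and closed dominant chamber $\cala^+$. The stabilizer of $0\in\cala$ is $K$. For $\lambda\in X_*(T)$, the element $\vpi^\lambda$ acts on $\cala$ as translation by $-\lambda$. We use the following standard facts \cite{BT}.
\begin{itemize}
\item Any two points of $\calb$ lie in a common apartment. Non-empty convex subsets of $\calb$ are contractible.
\item Each orbit $Ky$ is finite and meets $\cala^+$ in exactly one point $\pos(y)$. The map $\pos$ does not increase distances.
\item Let $\mathfrak c$ be an alcove of $\cala$. The orbit of $y$ under the Iwahori subgroup of $\mathfrak c$ meets $\cala$ in exactly one point $\rho_{\mathfrak c}(y)$. If $0\in\overline{\mathfrak c}$, then $Kx=\rho_{\mathfrak c}^{-1}(Wx)$ for $x\in\cala$.
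\end{itemize}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item For alcoves $\mathfrak c,\mathfrak c'$ and points $z,z'$ of $\cala$, the number of $y\in\calb$ with $\rho_{\mathfrak c}(y)=z$ and $\rho_{\mathfrak c'}(y)=z'$ is a universal polynomial in $q$.
\item Fix two partial flags of $\frkk^N$ in a given relative position. The number of partial flags in prescribed positions relative to both is universal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), count the pairs $(y,\mathfrak d)$, where $y$ is as stated and $\mathfrak d$ is an alcove of $\calb$ with $y\in\overline{\mathfrak d}$. The number of $\mathfrak d$ for a given $y$ is the value at $q$ of the Poincar\'e polynomial of the stabilizer of $z$ in the affine Weyl group.

On the other hand, $\mathfrak d$ determines $y$. An alcove $\mathfrak d$ occurs exactly when $z\in\overline{\rho_{\mathfrak c}(\mathfrak d)}$ and the element of the affine Weyl group taking $\rho_{\mathfrak c}(\mathfrak d)$ to $\rho_{\mathfrak c'}(\mathfrak d)$ takes $z$ to $z'$. The number of $\mathfrak d$ with given $\rho_{\mathfrak c}(\mathfrak d)$ and $\rho_{\mathfrak c'}(\mathfrak d)$ is a structure constant of the Iwahori-Hecke algebra, and hence a universal polynomial \cite{IM}. So the number of $y$ is a rational function of $q$. It is a polynomial because it takes integer values at infinitely many integers.

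The same argument in the spherical building of $\GL_N(\frkk)$ proves (2).
\end{proof}

In particular $\#Kx$ is universal for $x\in\cala$.

\section{The transfer principle}\label{sec:transfer}

\subsection{Uniform functions}
Let $V$ be a $G$-module which is free of finite rank over $\ZZ$, with weight decomposition $V=\bigoplus V^\chi$. We give $V(\frko)$ volume $1$. For $v=\sum v_\chi\in V(F)$ and $x\in\cala$, put
\[
d_v(x)=\min_\chi\,\bigl(\ord(v_\chi)+\chi(x)\bigr).
\]
This is equivariant for the normalizer of $T$. A root element $u_\beta(t)$ sends a vector of $V^\chi(\frko)$ into $\sum_{j\geq 0} t^jV^{\chi+j\beta}(\frko)$. So it preserves the function $v\mapsto d_v(x)$ when $\ord(t)+\beta(x)\geq0$. Therefore the rule $d_{gv}(gx)=d_v(x)$ defines $d_v$ on all of $\calb$. On each apartment $d_v$ is a minimum of affine functions, so it is concave.

For $y\in\calb$ and $v\in V(F)$ put
\[
V_y=\{v\in V(F)\mid d_v(y)\geq0\},\qquad C(v)=\{y\in\calb\mid v\in V_y\}.
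\]
The set $C(v)$ is closed and convex. The $V_y$ are the lattices of Moy and Prasad \cite{MP}; for $x\in\cala$ we have $V_x=\bigoplus\frkp^{\lceil-\chi(x)\rceil}V^\chi(\frko)$.

\begin{definition}
For $x\in\cala$, put $S_x=\sum_{y\in Kx}\one_{V_y}$. A family $f=(f_F)$ of functions on $V(F)$ is \emph{uniform} if
\[
f_F=\sum_{i=1}^N c_i(q)\,S_{x_i}
\]
for some $x_i\in\cala$ and $c_i\in\calr$ independent of $F$.
\end{definition}

Write $\Av(\phi)(v)=\int_K\phi(kv)\,dk$, where $K$ has volume $1$. Then
\begin{equation}\label{eq:av}
\Av(\one_{V_y})=S_{\pos(y)}/\#Ky.
\end{equation}
So the uniform functions are also the $\calr$-linear combinations of the functions $\Av(\one_{V_x})$ with $x\in\cala$.

We write $\langle f,g\rangle=\int_{V(F)}fg$. For $\lambda\in X_*(T)$, the Hecke operator $T_\lambda$ acts on $K$-invariant functions by $(T_\lambda f)(v)=\sum_{g\in K\vpi^\lambda K/K}f(g^{-1}v)$.

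\begin{theorem}\label{thm:transfer}
Let $f$ and $g$ be uniform.
\begin{enumerate}
\item The number $\langle f,g\rangle$ is universal.
\item $T_\lambda f$ is uniform.
\item If $f_F=0$ for fields $F$ with infinitely many different values of $q$, then $f_F=0$ for all $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x,x'\in\cala$. Choose alcoves with $x\in\overline{\mathfrak c}$ and $0\in\overline{\mathfrak c_0}$. The Iwahori subgroup of $\mathfrak c$ preserves $V_x$ and the measure. Hence
\[
\langle S_x,S_{x'}\rangle=\#Kx\sum_{y\in Kx'}\vol(V_x\cap V_y)
=\#Kx\sum_{y\,:\,\rho_{\mathfrak c_0}(y)\in Wx'}\vol(V_x\cap V_{\rho_{\mathfrak c}(y)}).
\]
The points $z=\rho_{\mathfrak c}(y)$ lie in a bounded part of the affine Weyl orbit of $x'$, which is a finite set independent of $F$. Each $\vol(V_x\cap V_z)$ is a power of $q$ whose exponent is independent of $F$. Now (1) follows from Lemma \ref{lem:count}.

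For (2), we have
\[
T_\lambda S_x=\#(K\vpi^\lambda K/K)\sum_{y\in\vpi^\lambda Kx}\Av(\one_{V_y}),
\qquad \vpi^\lambda Kx=\rho_{\vpi^\lambda\mathfrak c_0}^{-1}(\vpi^\lambda Wx).
\]
By Lemma \ref{lem:count}, the first factor is universal, and so is the number of $y$ in the sum with a given value of $\pos(y)$. These values again lie in a finite set independent of $F$. We conclude by (\ref{eq:av}).

In (3), the rational function $\langle f,f\rangle$ has infinitely many zeros. So $\int f_F^2=0$ for every $F$. As $f_F$ is real and locally constant, it is zero.
\end{proof}

\subsection{Convex conditions}

\begin{lemma}\label{lem:convex}
If $\omega$ is a dominant weight, then $\omega\circ\pos$ is a convex function on $\calb$.
\end{lemma}

\begin{proof}
Let $E$ be the dual of the Weyl module of highest weight $\omega$. The function $\inf_{e\in E(\frko)}d_e$ is concave and $K$-invariant. Its value at $x\in\cala^+$ is the minimum of $\chi(x)$ over the weights $\chi$ of $E$, which is $-\omega(x)$. So this function is $-\omega\circ\pos$.
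\end{proof}

We call a compact set $P\subset\cala^+$ a \emph{dominant polytope} if it is cut out in $\cala^+$ by finitely many inequalities $\omega(z)\leq b$, with $\omega$ a dominant weight and $b\in\RR$. We subdivide $P$ into open cells by the hyperplanes $\chi(z)=j$, where $j\in\ZZ$ and $\chi$ is a root or a nonzero weight of $V$. Choose a point $x_\sigma$ in each cell $\sigma$. None of this depends on $F$.

\begin{proposition}\label{prop:euler}
For a dominant polytope $P$ and $v\in V(F)$,
\[
\sum_\sigma(-1)^{\dim\sigma}S_{x_\sigma}(v)=
\begin{cases}1&\text{if $\pos(C(v))$ meets $P$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
The set $KP=\pos^{-1}(P)$ is a finite polyhedral complex with open cells $k\sigma$. Each $\sigma$ lies in a facet, so an element of $K$ which fixes $x_\sigma$ fixes $\sigma$. Thus the translates of $\sigma$ correspond bijectively to the points of $Kx_\sigma$.

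The lattice $V_y$ is constant on each open cell. Hence $C(v)\cap KP$ is a subcomplex, and the left hand side is its Euler characteristic. This subcomplex is convex by Lemma \ref{lem:convex}, so it is empty or contractible.
\end{proof}

\subsection{The Gross-Keating invariant of a vector}
Fix dominant weights $\omega_1,\dots,\omega_l$ which form a basis of $X^*(T)\otimes\QQ$. We order $\cala$ lexicographically by the coordinates $\omega_1,\dots,\omega_l$, and denote this order by $\preceq$.

\begin{definition}
The \emph{Gross-Keating invariant} $\mathrm{gk}(v)$ of $v\in V(F)$ is the least element, if there is one, of
\[
\pos(C(v))=\{x\in\cala^+\mid kv\in V_x\text{ for some }k\in K\}.
\]
\end{definition}

\begin{example}\label{ex:gk}
(1) Let $\GL_n$ act on quadratic forms by $g\cdot B=B[{}^tg]$, and let $\omega_i(x)=x_1+\dots+x_i$. Then $V_{-\ua/2}=\calm(\ua)$. For non-degenerate $B\in\calh_n(\frko)$ we have $\mathrm{gk}(B)=-\GK(B)/2$, by the proof of Proposition \ref{prop:regular} below.

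(2) Let $G=\mathbb{G}_m\times G'$, where $G'$ is semisimple and $\mathbb{G}_m$ acts by scalars through $\omega_1$. Then $-\omega_1(\mathrm{gk}(v))$ is the maximum of $d_v$ on the building of $G'$. For the adjoint representation this is the Moy-Prasad depth. One may equally take forms of any degree, or systems of quadratic forms.
\end{example}

Let $y_t$ $(0\leq t\leq1)$ be the segment from $y_0$ to $y_1$ in $\calb$. Applying Lemma \ref{lem:convex} to each $\omega_i$, we obtain
\begin{equation}\label{eq:segment}
\pos(y_t)\preceq(1-t)\,\pos(y_0)+t\,\pos(y_1).
\end{equation}

\begin{theorem}\label{thm:gk}
For $x\in\cala^+$, the characteristic function of $\{v\mid\mathrm{gk}(v)=x\}$ is uniform, with constant integer coefficients. The volume of this set is one Laurent polynomial in $q$ for all $F$.
\end{theorem}

\begin{proof}
Choose a dominant polytope $P$ which is a neighborhood of $x$ in $\cala^+$, and put $\Pi(v)=P\cap\pos(C(v))$. Suppose that $y_0,y_1\in C(v)$ satisfy $\pos(y_1)\prec\pos(y_0)=x$. By (\ref{eq:segment}), $\pos(y_t)$ is an element of $\Pi(v)$ smaller than $x$ for small $t>0$. Hence $\mathrm{gk}(v)=x$ if and only if $x$ is the least element of $\Pi(v)$.

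The set $\Pi(v)$ is a union of closed cells, so its least element is a vertex. Let $\Sigma$ consist of $x$ and the vertices of the subdivision of $P$. For large $N$, the dominant weight $\omega=\sum N^{l-i}\omega_i$ is strictly increasing on $(\Sigma,\prec)$. Choose $\delta>0$ smaller than all gaps between its values on $\Sigma$.

Then $\mathrm{gk}(v)=x$ if and only if $\pos(C(v))$ meets $P\cap\{\omega\leq\omega(x)\}$ but not $P\cap\{\omega\leq\omega(x)-\delta\}$. So the characteristic function is the difference of two of the sums in Proposition \ref{prop:euler}. Finally, $\int S_z=\#Kz\cdot\vol(V_z)$ is a Laurent polynomial in $q$ for each $z\in\cala$.
\end{proof}

\section{Reformulation of the extended GK datum}\label{sec:egk}

From now on $(G,V)$ is as in Example \ref{ex:gk}(1), and $F$ runs over the finite extensions of the fields $\QQ_p$. Theorem \ref{thm:gk} does not see the signs $\zeta_s$. We treat them in this section.

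\subsection{The residual flags}
Let $\ua\in\ZZ_{\geq0}^n$ be non-decreasing and let $B\in\calm(\ua)$. For $\iota\in\{0,1\}$, let $W_\iota\subset\frkk^n$ be spanned by the basis vectors $e_i$ with $a_i\equiv\iota\bmod2$. Let $\bar B_\iota$ be the quadratic form on $W_\iota$ with coefficients $\vpi^{-(a_i+a_j)/2}c_{ij}\bmod\frkp$. For $1\leq s\leq r$, put
\[
U_s=\langle e_i\mid a_i\leq m_s,\ a_i\equiv m_s\bmod 2\rangle.
\]
These subspaces form one flag in $W_0$ and one flag in $W_1$. We regard them as quadratic spaces by means of $\bar B_0$ and $\bar B_1$. Let $U_s^-$ be the predecessor of $U_s$ in its flag, or $0$ if there is none.

Put
\[
K_\ua=\{g\in\GL_n(\frko)\mid\ord(g_{ij})\geq(a_j-a_i)/2\text{ for all }i,j\}.
\]
This is the transpose of the stabilizer of $-\ua/2$ in $K$. For $g\in K_\ua$, the substitution $B\mapsto B[g]$ preserves $\calm(\ua)$. It acts on $\bar B_\iota$ through the matrix $(\vpi^{(a_i-a_j)/2}g_{ij}\bmod\frkp)$, as one sees by rescaling the basis over $F(\sqrt\vpi)$. In this way $K_\ua$ maps onto the product of the stabilizers of the two flags.

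\begin{definition}
Let $c$ be a positive integer with $a_n\leq c$. We say that $B$ is \emph{$(\ua,c)$-regular} if $B\in\calm(\ua)$ and $U_s$ is nonsingular whenever $m_s<c$.
\end{definition}

For large $c$, the next proposition is a form of the results on optimal forms in \cite[Theorems 0.2 and 5.1]{IK1}. Convexity gives a short proof.

\begin{proposition}\label{prop:regular}
Let $B\in\calh_n(\frko)$ and $c\geq1$. There is exactly one $\ua$ such that $B[g]$ is $(\ua,c)$-regular for some $g\in K$, and these $g$ form one coset $gK_\ua$. An optimal form with $\GK(B)=\ua$ is $(\ua,c)$-regular for every $c>a_n$.
\end{proposition}

\begin{proof}
Among the non-decreasing integer sequences with entries in $[0,c]$, let $\ua$ be the greatest such that $\calm(\ua)$ meets the class of $B$. We may assume $B\in\calm(\ua)$. Suppose that $B$ is not regular, and take the least $s$ for which $U_s$ is singular. Then $m_s<c$, and a nonzero vector in the radical of $U_s$ does not lie in $U_s^-$.

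Acting by $K_\ua$, we may assume that this vector is $e_i$ with $i=n_s^*$. Then $\ord(c_{ij})>(m_s+a_j)/2$ for $j\leq i$, and $\ord(c_{ij})>m_s$ for $j>i$. It follows that
\[
B\in\calm(a_1,\dots,a_{i-1},m_s+1,\dots,m_s+1).
\]
This contradicts the choice of $\ua$. We have proved existence and the last assertion.

Now let $B$ be any $(\ua,c)$-regular form, and put $x=-\ua/2$. Let $y\in C(B)$ be a point other than $x$, with $\pos(y)=-\ua'/2$, where $\ua'\in\RR^n$ and $a'_n\leq c$. We claim that $\ua'$ is lexicographically smaller than $\ua$.

Suppose not. By (\ref{eq:segment}), and Lemma \ref{lem:convex} for the weight $(0,\dots,0,-1)$, the interior points of the segment from $x$ to $y$ are also counterexamples. So we may take $y$ close to $x$. Write $y=k\,\pos(y)$ with $k\in K$. Then $kx$ is close to $x$, and so $kx=x$ because $Kx$ is finite. After acting by $K_\ua$, we may therefore assume that $B\in\calm(\ua')$ and $\ua'\neq\ua$.

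Let $i$ be the first index with $a_i'\neq a_i$, and let $a_i=m_s$. Then $m_s<a_i'\leq c$. Since $\ua'$ is non-decreasing, $a_j'\geq a_j$ for all $j\leq n_s^*$. Hence $\ord(c_{ij})>(a_i+a_j)/2$ for these $j$. This puts $e_i$ in the radical of $U_s$, a contradiction. The claim follows.

If $B[g]$ is $(\ua',c)$-regular, apply the claim to both $B$ and $B[g]$. It shows that the two corresponding points of $C(B)$ coincide. This means $\ua'=\ua$ and $g\in K_\ua$.
\end{proof}

\begin{definition}
Let $B$ be equivalent to an $(\ua,c)$-regular form. For each $s$ with $m_s<c$ and $\dim U_s$ even, let $\eps_s$ be the sign of $U_s$. The \emph{truncated datum} of $B$ is $\EGK^{<c}(B)=(\ua,(\eps_s))$.
\end{definition}

This is well defined by Proposition \ref{prop:regular}. For fixed $n$ and $c$ there are finitely many truncated data.

\begin{lemma}\label{lem:signs}
Let $B$ be $(\ua,c)$-regular with $c>a_n$. Then $B$ is non-degenerate and optimal, with $\GK(B)=\ua$. The sequences $(\zeta_s)$ and $(\eps_s)$ determine each other by a rule which depends only on $\ua$.
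\end{lemma}

\begin{proof}
Fix $s$. Let $N_0$ and $N_1$ be the two residual spaces of $B^{(n_s^*)}$. One of them is $U_s$, and the other is $0$ or some $U_t$ with $t<s$. So both are nonsingular. After dividing the $i$-th basis vector by $\vpi^{[a_i/2]}$, the form $B^{(n_s^*)}$ becomes
\[
Q_0(X)+\vpi\,b(X,Y)+\vpi\,Q_1(Y),
\]
where $b$ is an integral bilinear form and $Q_\iota$ lifts $N_\iota$.

A lift of a nonsingular plane in $N_\iota$ splits off orthogonally, by an integral substitution which does not change the other residual space. By Hensel's lemma, a split plane lifts to a hyperbolic plane. A non-split plane lifts to $\vpi^\iota\mathrm{N}$, where $\mathrm{N}$ is the norm form of the unramified quadratic extension. A nonsingular space of odd dimension over $\frkk$ is an orthogonal sum of split planes and a line. There are three cases, in which $u$ and $u'$ denote units.
\begin{itemize}
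\item If both $N_\iota$ have even dimension, then $\zeta_s$ is the product of their signs.
\item If only $N_\iota$ has even dimension, then the anisotropic part is $(u\vpi^{1-\iota})$ or $(u\vpi^{1-\iota})\perp\vpi^\iota\mathrm{N}$. So $\zeta_s$ is the sign of $N_\iota$.
\item If both have odd dimension, then the anisotropic part is $uX^2+\vpi wXY+\vpi u'Y^2$ with $w\in\frko$. This is an Eisenstein polynomial, so $\zeta_s=0$.
\end{itemize}
Thus $(\eps_s)$ determines $(\zeta_s)$. Conversely, $\eps_s$ is determined by $\zeta_s$ and the earlier signs.

The case $s=r$ shows that $B$ is non-degenerate. Since $B$ is $(\ua,c')$-regular for all $c'>a_n$, Proposition \ref{prop:regular} gives $\GK(B)=\ua$.
\end{proof}

We therefore write an extended GK datum as $\Gamma=(\ua,(\eps_s))$, and regard it as a truncated datum for any $c>a_n$.

\subsection{Flags over the residue field}
In this subsection, $0=U_0\subset U_1\subset\dots\subset U_t$ is a single flag over $\frkk$, with dimensions independent of $\frkk$. We consider functions of a quadratic form $Q$ on $U_t$.

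A \emph{chain on $U_s$} is a sequence $Z=(Z_0\supset\dots\supset Z_s)$ of subspaces of $U_s$, with equalities allowed. Put
\[
e_Z(Q)=\begin{cases}1&\text{if $Q|_{Z_0}=0$ and $Z_i\perp U_i$ for $0\leq i\leq s$,}\\0&\text{otherwise.}\end{cases}
\]
For $u\leq s$, let $\calf(u,s)$ be the set of functions $\sum_Z c(Z)e_Z$. Here $Z$ runs over the chains on $U_s$ with $Z_0=Z_u$, and $c(Z)$ is a universal number depending only on the position of $Z$ relative to the flag $U_\bullet$. Note that $\calf(u,s)\subset\calf(u',s)$ for $u'\leq u$.

\begin{lemma}\label{lem:product}
If $u\leq s\leq s'$, then $\calf(u,s)\cdot\calf(s,s')\subset\calf(u,s')$.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be chains occurring in the two factors, and put $R=Z'_0=Z'_s$. Define $Z''$ by $Z''_i=Z_i+R$ for $i\leq s$, and $Z''_i=Z'_i$ for $i>s$. Since $Z_0\subset U_s$, the condition $R\perp U_s$ implies $R\perp Z_0$. Hence $e_Ze_{Z'}=e_{Z''}$.

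The coefficient of $e_{Z''}$ in the product is invariant under the stabilizer of $U_\bullet$. So it depends only on the position of $Z''$. It suffices to show that its sum over all $Z''$ in a given position is universal.

To compute this sum, first choose the flag formed by $Z''$ and $R$. This determines $Z'$. Then choose $Z$. The conditions $Z_0=Z_u\subset U_s$ and $Z_i+R=Z_i''$, and the value $c(Z)$, depend only on the positions of $Z$ relative to this flag and to $U_\bullet$. So Lemma \ref{lem:count}(2) applies.
\end{proof}

Let $\nu_s(Q)$ be $1$ if $U_s$ is nonsingular, and $0$ otherwise. M\"obius inversion over the subspaces of the radical gives
\[
\nu_s=\sum_{R\subset U_s}(-1)^{\dim R}q^{\binom{\dim R}{2}}e_{(R,\dots,R)}\in\calf(s,s).
\]
By Lemma \ref{lem:product} and induction on $s$,
\begin{equation}\label{eq:nu}
\nu_{u+1}\cdots\nu_s\in\calf(u+1,s)\qquad(u<s).
\end{equation}

\begin{proposition}\label{prop:finite}
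Prescribe a sign for each $U_s$ of even positive dimension. Consider the set of $Q$ for which all $U_s$ are nonsingular and have the prescribed signs. Its characteristic function lies in $\calf(0,t)$.
\end{proposition}

\begin{proof}
By inclusion and exclusion, it is enough to treat the following condition: all $U_s$ are nonsingular, and $U_s$ is split for $s$ in a given set $J$ of indices with $\dim U_s$ even. Let $f_s$ be the characteristic function of the part of this condition which concerns $U_1,\dots,U_s$. Then $f_0=1\in\calf(0,0)$.

Let $u<s$ be consecutive elements of $J\cup\{0\}$, and assume $f_u\in\calf(0,u)$. Put $2k=\dim U_s-\dim U_u$. By (\ref{eq:nu}) we can write $\nu_{u+1}\cdots\nu_s=\sum c(Z)e_Z$, where $Z_0=Z_{u+1}$. Put $N(j)=\prod_{i=0}^{j-1}(q^i+1)$ and
\[
h=\sum_{Z\,:\,\dim Z_0\leq k}\frac{c(Z)}{N(k-\dim Z_0)}\sum_{\substack{Z_0\subset E\subset U_s\\ \dim E=k}}e_{(E,\dots,E,Z_{u+1},\dots,Z_s)}.
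\]
Each chain in the inner sum determines $Z$, so $h\in\calf(u,s)$.

Suppose that $U_u$ and $U_s$ are nonsingular. Then $Y=U_s\cap U_u^\perp$ is nonsingular of dimension $2k$. The inner sum vanishes unless $e_Z(Q)=1$. If $e_Z(Q)=1$, then $Z_0$ is a totally singular subspace of $Y$, so $\dim Z_0\leq k$. The inner sum then counts the totally singular $k$-dimensional subspaces of $Y$ which contain $Z_0$. Their number is $N(k-\dim Z_0)$ if $Y$ is split, and $0$ otherwise.

Thus $h(Q)$ equals $(\nu_{u+1}\cdots\nu_s)(Q)$ if $Y$ is split, and $0$ otherwise. Since $U_u$ is split on the support of $f_u$, we get $f_s=f_u\,h\,\nu_s$. This lies in $\calf(0,s)$ by Lemma \ref{lem:product}. After the last element of $J\cup\{0\}$, we multiply by the remaining $\nu_i$ and use (\ref{eq:nu}).
\end{proof}

\subsection{Uniformity of the strata}

\begin{theorem}\label{thm:egk}
Let $\Gamma=(\ua,(\eps_s))$ be a truncated datum for the integer $c$. The characteristic function $\one_\Gamma$ of $\{B\in\calh_n(\frko)\mid\EGK^{<c}(B)=\Gamma\}$ is uniform. In particular, this holds for the set of forms with a given extended GK datum.
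\end{theorem}

\begin{proof}
For each $\iota$, take the flag in $W_\iota$ formed by the $U_s$ with $m_s<c$, and renumber it as $U_1\subset\dots\subset U_t$. For $f_0$ and $f_1$ in the corresponding spaces $\calf(0,t)$, put
\begin{equation}\label{eq:phi}
\phi(B)=\one_{\calm(\ua)}(B)\,f_0(\bar B_0)\,f_1(\bar B_1).
\end{equation}
We claim that $\Av(\phi)$ is uniform.

The group $K_\ua$ is transitive on pairs of chains in given positions, and the number of such pairs is universal. So it suffices to treat the case where each $f_\iota$ is replaced by one function $e_Z$, with $Z$ made of coordinate subspaces. Put $Z_{t+1}=0$, and for $e_i\in W_\iota$ define
\[
\delta_i=\begin{cases}
j+1&\text{if }e_i\in Z_j\setminus Z_{j+1},\\
-j&\text{if }e_i\notin Z_0\text{ and }e_i\in U_j\setminus U_{j-1},\\
-t-1&\text{if }e_i\notin U_t.
\end{cases}
\]
For $e_i,e_{i'}\in W_\iota$, we have $\delta_i+\delta_{i'}>0$ exactly when both vectors lie in $Z_0$, or one lies in $Z_j$ and the other in $U_j$ for some $j$. These are precisely the coefficients of $\bar B_\iota$ which $e_Z$ requires to vanish. If $a_i\not\equiv a_{i'}\bmod 2$, a small change of $\ua$ does not affect the condition on $c_{ii'}$.

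Hence $\phi$ is the characteristic function of $\calm(\ua+\theta\delta)$, for a small $\theta>0$ independent of $F$. The claim follows from (\ref{eq:av}).

Now take for $f_0$ and $f_1$ the functions of Proposition \ref{prop:finite}, with the signs $\eps_s$. Proposition \ref{prop:regular} gives $\one_\Gamma=[K:K_\ua]\,\Av(\phi)$. The index $[K:K_\ua]=\#K(-\ua/2)$ is universal, and the theorem follows.
\end{proof}

\section{The local density formulas}\label{sec:density}

The set of forms with a given extended GK datum is compact and open, and it consists of non-degenerate forms. It is therefore a finite union of classes.

\subsection{A single quadratic lattice}
Let $\Gamma=(\ua,(\eps_s))$ be an extended GK datum. If $\dim U_s^-$ is even, let $\eps_s^-$ be its sign, which is $1$ if $U_s^-=0$. Put
\[
\kappa_s=\begin{cases}
1&\text{if $\dim U_s$ is odd,}\\
\frac12&\text{if $\dim U_s$ is even and $n_s$ is odd,}\\
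\frac12\bigl(1+\eps_s\eps_s^-q^{-n_s/2}\bigr)&\text{if $\dim U_s$ and $n_s$ are even,}
\end{cases}
\qquad
P_s=\prod_{i=1}^{[n_s/2]}(1-q^{-2i}).
\]

\begin{theorem}\label{thm:single}
For every $p$ and every finite extension $F$ of $\QQ_p$,
\begin{equation}\label{eq:mass}
\sum_{\EGK(L)=\Gamma}\frac1{\alpha(L,L)}=\mu_\Gamma(q):=q^{-\sum_i(n-i+1)a_i}\prod_{s=1}^r\frac{\kappa_s}{P_s}.
\end{equation}
In particular, every datum occurs over every $F$.
\end{theorem}

\begin{proof}
By (\ref{eq:orbit}), the left hand side is $\langle\one_\Gamma,\one_\Gamma\rangle/\gamma_n$. This is universal by Theorems \ref{thm:transfer} and \ref{thm:egk}. So we may assume $F=\QQ_p$ with $p$ odd.

A lattice with $\GK(L)=\ua$ then has the form $\vpi^{m_1}B_1\perp\dots\perp\vpi^{m_r}B_r$, with $B_s$ unimodular of size $n_s$. Its class is given by the square classes of the $\det B_s$. The classical formula \cite[Theorem 5.6.3]{Ki} says
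\[
\frac{1}{\alpha(L,L)}=q^{-\sum_i(n-i+1)a_i}\prod_{s=1}^r\frac{1+\chi_sq^{-n_s/2}}{2P_s},
\]
where $\chi_s$ is the sign of $B_s\bmod\frkp$ if $n_s$ is even, and $\chi_s=0$ otherwise.

We have $U_s=U_s^-\perp(B_s\bmod\frkp)$. Choose the classes of $\det B_1,\det B_2,\dots$ in turn. If $\dim U_s$ is odd, both choices are allowed, and the two factors add up to $1/P_s$. If $\dim U_s$ is even, exactly one choice gives the sign $\eps_s$, and its factor is $\kappa_s/P_s$.
\end{proof}

\begin{example}
Let $\ua=(0,1)$, so that $\mu_\Gamma(q)=q^{-1}$. Each ramified quadratic extension $E/F$ contributes two classes, namely the unit multiples of the norm form on $\frko_E$. By \cite[Appendix]{Cho2} each has $\alpha(L,L)=4q^{d_E}$, where $d_E$ is the discriminant exponent. So (\ref{eq:mass}) reads $\sum_Eq^{1-d_E}=2$, which is Serre's formula \cite{Se} in degree $2$.
\end{example}

\begin{corollary}
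Let $k$ be a totally real number field, and let $\mathcal V$ be a totally positive definite quadratic space over $k$ of dimension $n=2l+1\geq3$. For each finite place $v$ fix a datum $\Gamma_v$ of length $n$, with $\ua_v=0$ for almost all $v$. Assume that some lattice in $\mathcal V$ has these data. Then
\[
\sum_L\frac1{\#\mathrm O(L)}=C\prod_v\Bigl(q_v^{(l+1)|\ua_v|}\,\mu_{\Gamma_v}(q_v)\prod_{i=1}^l(1-q_v^{-2i})\Bigr).
\]
Here $L$ runs over the classes of integral lattices in $\mathcal V$ with these data, and $C$ depends only on $k$ and $n$.
\end{corollary}

\begin{proof}
By Siegel's mass formula \cite{Si}, the mass of the genus of $L$ is
\[
C'\prod_v2\,q_v^{(l+1)\ord_v(D_L)}\alpha_v(L,L)^{-1},
\]
where $C'$ depends only on $k$ and $n$. Since $n$ is odd, $\ord_v(D_L)=|\ua_v|$ by \cite[Theorem 0.1]{IK1}.

A local lattice with datum $\Gamma_v$ has the same invariant $\eta$ as $\mathcal V_v$. So it embeds in $\mathcal V_v$ exactly when its determinant has the right square class. Scaling the form by a unit $u$ preserves the datum and the density, and it multiplies this square class by $u$. Hence the lattices in $\mathcal V_v$ contribute the fraction $1/[\frko_v^\times:\frko_v^{\times2}]=|2|_v/2$ of the sum (\ref{eq:mass}). We now sum over the genera, and absorb $\prod_v|2|_v$ and $\prod_{i=1}^l\zeta_k(2i)$ into $C$.
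\end{proof}

\subsection{A pair of quadratic lattices}

\begin{theorem}\label{thm:pair}
Let $\Gamma$ and $\Gamma'$ be extended GK data of lengths $n\leq m$. There is $\mu_{\Gamma,\Gamma'}\in\calr$ such that, for every $p$ and every finite extension $F$ of $\QQ_p$,
\[
\sum_{\substack{\EGK(L)=\Gamma\\ \EGK(M)=\Gamma'}}\frac{\alpha(L,M)}{\alpha(L,L)\,\alpha(M,M)}=\mu_{\Gamma,\Gamma'}(q).
\]
\end{theorem}

\begin{proof}
By (\ref{eq:orbit}) and (\ref{eq:push}), the left hand side multiplied by $\gamma_n\gamma_m$ is
\[
I=\int_{\calh_m(\frko)}\int_{\mathrm M_{m,n}(\frko)}\one_{\Gamma'}(A)\,\one_\Gamma(A[X])\,dX\,dA.
\]
The matrices $X$ with elementary divisors $\vpi^{\lambda_1},\dots,\vpi^{\lambda_n}$ form one orbit of $\GL_m(\frko)\times\GL_n(\frko)$. With $K=\GL_n(\frko)$, its volume is the universal number
\[
w_\lambda=q^{-m|\lambda|}\,\#(K\vpi^\lambda K/K)\,\gamma_m/\gamma_{m-n}.
\]
Therefore
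\[
I=\sum_\lambda w_\lambda\int\one_{\Gamma'}(A)\,\one_\Gamma(A^{(n)}[\vpi^\lambda])\,dA.
\]
By (\ref{eq:shift}), only those $\lambda$ with $2|\lambda|\leq|\ua|$ contribute, where $\ua$ is the sequence in $\Gamma$. This is a finite set independent of $F$.

The function $\one_{\Gamma'}$ is invariant under $K\subset\GL_m(\frko)$. So in each integral we may replace $B\mapsto\one_\Gamma(B[\vpi^\lambda])$ by any function with the same $K$-average. This average is a universal multiple of $T_{-\lambda}\one_\Gamma$, which is uniform by Theorems \ref{thm:transfer} and \ref{thm:egk}. Hence $I$ is an $\calr$-linear combination of integrals
\[
\int\one_{\Gamma'}(A)\,\one_{\calm(\underline b)}(A^{(n)})\,dA,\qquad\underline b\in\RR^n.
\]
Put $\underline b'=(\underline b,-N,\dots,-N)\in\RR^m$, where $N\geq\max(0,b_1,\dots,b_n)$. For $A\in\calh_m(\frko)$, the condition $A^{(n)}\in\calm(\underline b)$ is equivalent to $A\in\calm(\underline b')$. So the last integral is $\langle\one_{\Gamma'},\Av(\one_{\calm(\underline b')})\rangle$, formed for $\GL_m$. It is universal by Theorem \ref{thm:transfer}.
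\end{proof}

All terms of the sum are non-negative, and $\alpha(L,M)>0$ exactly when $M$ represents $L$. This gives the following consequence.

\begin{corollary}
Suppose that, over $\ZZ_p$ for infinitely many $p$, no lattice with datum $\Gamma'$ represents a lattice with datum $\Gamma$. Then the same is true over the ring of integers of every $p$-adic field.
\end{corollary}

\subsection{Functions determined by the extended GK datum}

\begin{theorem}\label{thm:depend}
Let $f$ be a uniform function. Suppose that for infinitely many odd $p$, the function $f_{\QQ_p}$ is supported on $\calh_n(\ZZ_p)$ and its value at a non-degenerate $B$ depends only on $\EGK(B)$. Then there are $c\geq1$ and elements $f_\Gamma\in\calr$ such that
\[
f_F(B)=f_\Gamma(q),\qquad\Gamma=\EGK^{<c}(B),
\]
for every $F$ and every $B\in\calh_n(\frko)$. In particular, for non-degenerate $B$ the value $f_F(B)$ depends only on $\EGK(B)$ and $q$.
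\end{theorem}

\begin{proof}
Choose $c$, independent of $F$, such that all the lattices occurring in $f$ contain $\frkp^c\calh_n(\frko)$. Then $f_F$ is invariant under translation by $\frkp^c\calh_n(\frko)$.

Let $p$ be one of the given primes and let $B\in\calh_n(\ZZ_p)$. Diagonalize $B$, and replace each diagonal entry of order at least $c$ by $p^c$ times a unit. This changes neither $f(B)$ nor $\EGK^{<c}(B)$. If the new block carries a sign $\eps_r$, choose the units so that $\eps_r=1$. The extended GK datum of the new form is then determined by $\EGK^{<c}(B)$. So $f_{\QQ_p}(B)$ depends only on $\EGK^{<c}(B)$.

For each truncated datum $\Gamma$, put $f_\Gamma=\langle f,\one_\Gamma\rangle/\langle\one_\Gamma,\one_\Gamma\rangle$. The denominator is never zero by Theorem \ref{thm:single}, so $f_\Gamma\in\calr$. The uniform function $f-\sum_\Gamma f_\Gamma\one_\Gamma$ vanishes for infinitely many $\QQ_p$. By Theorem \ref{thm:transfer} it vanishes for every $F$.

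Finally, an optimal form with $\GK(B)=\ua$ is regular for $c$ and the sequence $(\min(a_i,c))_i$, with the same spaces $U_s$ for $m_s<c$. So $\EGK(B)$ determines $\EGK^{<c}(B)$.
\end{proof}

\begin{example}\label{ex:siegel}
By \cite[Theorem 1.1]{CY}, the Siegel series of $L$ has the form
\[
\sum_{L'\supset L}(q^{n+1}X^2)^{\mathrm{length}(L'/L)}P_{L'}(X),
\]
where $L'$ runs over the integral overlattices of $L$. The polynomial $P_{L'}$ has universal coefficients. They depend only on $n$ and on the dimension and sign of the quotient of $L'/\frkp L'$ by its radical, that is, on $\EGK^{<1}(L')$.

Each coefficient of the Siegel series is thus an $\calr$-linear combination of functions $T_\lambda\one_\Gamma$, and so it is uniform. For odd $p$ it depends only on $\EGK(L)$, by the non-dyadic case of \cite{IK2} (see also \cite{Ka}). Theorem \ref{thm:depend} then gives the same conclusion, with the same formula, over all dyadic fields. This recovers the dyadic case of \cite{IK2}.
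\end{example}

\begin{remark}\label{rmk:sharp}
Nonlinear identities do not transfer. Let $\ua=(0,2,2)$ and $c=3$, so that $U_1\subset U_2$ have dimensions $1$ and $3$. Let $\tau(Q)$ be the number of totally singular lines in $U_2$ which are orthogonal to $U_1$. Then $\tau\in\calf(1,2)$, so we may use $f_0=\nu_1\tau\nu_2$ and $f_1=1$ in (\ref{eq:phi}). Put $f=[K:K_\ua]\Av(\phi)$.

If $\GK(B)=\ua$, then $f(B)$ is the number of rational tangents to a smooth conic through a given point off the conic. Otherwise $f(B)=0$. For odd $p$ this number is $0$ or $2$, so $f^2=2f$. For $p=2$ all tangents pass through one point, and the number is $1$ or $q+1$.
\end{remark}

\begin{thebibliography}{BCFJK}

\bibitem[BCFJK]{BCFJK} M. Bhargava, J. Cremona, T. Fisher, N. Jones and J. Keating, \emph{What is the probability that a random integral quadratic form in $n$ variables has an integral zero?}, Int. Math. Res. Not. (2016).

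\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan and Y. Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. 22 (2016).

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[Cho1]{Cho1} S. Cho, \emph{Group schemes and local densities of quadratic lattices in residue characteristic 2}, Compos. Math. 151 (2015).

\bibitem[Cho2]{Cho2} S. Cho, \emph{On the local density formula and the Gross-Keating invariant}, with an appendix by T. Ikeda and H. Katsurada, arXiv:1805.03331.

\bibitem[CLL]{CLL} S. Cho, C.-H. Lee and J. Lee, \emph{A uniform closed formula for local densities of dyadic quadratic lattices}, arXiv:2612.10202.

\bibitem[CY]{CY} S. Cho and T. Yamauchi, \emph{A reformulation of the Siegel series and intersection numbers}, Math. Ann. 377 (2020), arXiv:1805.01666.

\bibitem[CP]{CP} M. Clarke and A. Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. 191 (2013).

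\bibitem[CL]{CL} R. Cluckers and F. Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. 171 (2010).

\bibitem[Gr]{Gr} J. A. Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. 120 (1995).

\bibitem[GK]{GK} B. Gross and K. Keating, \emph{On the intersection of modular correspondences}, Invent. Math. 112 (1993).

\bibitem[IS]{IS} T. Ibukiyama and H. Saito, \emph{On zeta functions associated to symmetric matrices I}, Amer. J. Math. 117 (1995).

\bibitem[IK1]{IK1} T. Ikeda and H. Katsurada, \emph{On the Gross-Keating invariant of a quadratic form over a non-archimedean local field}, Amer. J. Math. 140 (2018).

\bibitem[IK2]{IK2} T. Ikeda and H. Katsurada, \emph{An explicit formula for the Siegel series of a quadratic form over a non-archimedean local field}, J. Reine Angew. Math. 783 (2022).

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965).

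\bibitem[Ka]{Ka} H. Katsurada, \emph{An explicit formula for Siegel series}, Amer. J. Math. 121 (1999).

\bibitem[Ki]{Ki} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Tracts in Math. 106, 1993.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Unipotent elements in small characteristic}, Transform. Groups 10 (2005).

\bibitem[MS]{MS} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).

\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem[SH]{SH} F. Sato and Y. Hironaka, \emph{Local densities of representations of quadratic forms over $p$-adic integers (the non-dyadic case)}, J. Number Theory 83 (2000).

\bibitem[Se]{Se} J.-P. Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris 286 (1978).

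\bibitem[Si]{Si} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen III}, Ann. of Math. 38 (1937).

\bibitem[Y]{Y} T. Yang, \emph{Local densities of 2-adic quadratic forms}, J. Number Theory 108 (2004).

\end{thebibliography}

\end{document}
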